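\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{xspace}
\usepackage{tikz}
\hideLIPIcs
\nolinenumbers

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dagdp}{\textsc{Dag Disjoint Paths}\xspace}

\title{A Short Proof that Approximating Disjoint Paths on Acyclic Digraphs is W[1]-hard}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof that Approximating Disjoint Paths on DAGs is W[1]-hard}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{disjoint paths, parameterized inapproximability, gap amplification}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Max Disjoint Paths} problem asks to connect as many as possible of $k$ given vertex pairs by vertex-disjoint paths.
W{\l}odarczyk (ISAAC 2024) proved that on acyclic digraphs, with parameter $k$, approximating this problem within any constant factor is W[1]-hard.
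We give a much shorter proof of his theorem.
We identify the new vertex pairs with the points of a grid, and on each axis-parallel line we send a few random points through a copy of the input instance.
The analysis consists of one averaging step and one union bound.
With the grid replaced by a smaller point set, the same argument raises the hardness factor from $(\log k)^{o(1)}$ to $k^{o(1)}$.
\end{abstract}

\section{Introduction}

An instance of \textsc{Disjoint Paths} consists of a graph and $k$ vertex pairs, called \emph{requests}, which should be \emph{served} by pairwise vertex-disjoint paths.
Its complexity with respect to $k$ depends strongly on the kind of graph.
The undirected problem is fixed-parameter tractable (FPT)~\cite{RS95}, while the directed one is NP-hard for two requests~\cite{FHW80}.
Acyclic digraphs lie in between: they admit an $n^{\Oh(k)}$-time algorithm~\cite{FHW80}, but Slivkins~\cite{Slivkins10} showed that the problem is W[1]-hard on them.
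In \textsc{Max Disjoint Paths} one serves as many requests as possible.
On acyclic digraphs it has a polynomial-time $\Oh(\sqrt n)$-approximation~\cite{CKS06}, and the exponent $\frac12$ is optimal under standard assumptions~\cite{CLN14}.

\subparagraph{Hardness of FPT approximation.}
To exclude an FPT approximation assuming only FPT $\ne$ W[1], a reduction has to create a gap from an exact problem.
For $k$-\textsc{Clique} this was achieved by Lin~\cite{Lin21} for constant factors, and the factor has since been raised to $k^{o(1)}$~\cite{KK22} and, in a recent preprint, to $k^{1-\varepsilon}$~\cite{Clique26}.
Bentert, Fomin, and Golovach~\cite{BFG25} transferred the inapproximability of $k$-\textsc{Clique} to the variant of \textsc{Max Disjoint Paths} in which only shortest paths are allowed.
Their reduction relies on this restriction to keep each path on its intended route.

For unrestricted paths in acyclic digraphs, W{\l}odarczyk~\cite{Wlo24} proved W[1]-hardness of every constant approximation factor, building on his work on \textsc{Steiner Orientation}~\cite{Wlo20}.
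He also remarked that the argument extends to factors of the form $(\log k)^{o(1)}$.
His proof, the only one we are aware of, joins copies of the input recursively along a tree, using random permutations.
It is analyzed by a density-increment argument in the tree, a selection of many well-separated tree levels, and the theory of negatively associated random variables.

\subparagraph{Our contribution.}
We reprove the main theorem of~\cite{Wlo24} without any of these three ingredients and without recursion.
As there, the starting point is Slivkins' hardness of the exact problem, and we use no other external result.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
For every fixed integer $q \ge 1$ it is W[1]-hard, with parameter $k$, to tell apart instances of \dagdp with $k$ requests in which
\begin{enumerate}
  \item some solution serves all $k$ requests, from those in which
  \item every solution serves fewer than $k/q$ requests.
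\end{enumerate}
\end{restatable}

The proof occupies \Cref{sec:reduction,sec:scheme}.
It uses only two properties of the underlying grid, and this yields a stronger statement at little extra cost (\Cref{sec:larger}).

\begin{restatable}{theorem}{thmLarger}\label{thm:larger}
\Cref{thm:main} remains true with $\alpha(k)$ in place of $q$, for every computable function $\alpha\colon \nn \to \nn$ with $\alpha(k) = k^{o(1)}$.
\end{restatable}

\subparagraph{Techniques.}
We keep the general plan of~\cite{Wlo24}.
Given an instance $I$ with $k$ requests, we create many new requests and force certain $k$-tuples of them through copies of $I$.
The tuples are chosen so that every $\frac1q$-fraction of the new requests contains one of them.
A union bound shows that such a choice exists, and exhaustive search finds it.

The difference lies in how the tuples are chosen.
In~\cite{Wlo24} a copy of $I$ receives one request from each of $k$ subinstances.
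One must therefore locate many places where a given set of requests is dense in all $k$ subinstances at once.
Moreover, all requests enter a copy in every layer, which makes the tuples dependent.

Our requests are the points of the grid $[m]^d$ with $m = kq$.
On each axis-parallel line we pick \emph{a single} random $k$-tuple, and the other points of the line \emph{bypass} its copy of $I$.
The tuples are then independent.
A set of density $\frac1q$ has $k$ points on an average line, so there is no need to search for dense places.
Finally, we process the $d$ directions one after another.
A path has only one opportunity to change each coordinate, so once it leaves its intended route it can never return.

Several of these ideas are known from other settings.
Sending random tuples of requests through common bottlenecks, along canonical paths, is the idea behind the integrality gaps for routing with congestion of Andrews et al.~\cite{ACGKTZ10} and Chuzhoy et al.~\cite{CGKT07}.
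Our instance can be seen as a network of this kind whose bottlenecks are copies of $I$.
The argument about coordinates is the unique-path property of the butterfly network~\cite{Leighton92}.
Making an independent random choice inside each line of a geometry is a familiar device in Ramsey theory; see, e.g.,~\cite{DR11}.

\section{Preliminaries}\label{sec:prelim}

We write $\nn = \{1,2,\dots\}$ and $[n] = \{1,\dots,n\}$.
An instance of \dagdp is an acyclic digraph $D$ together with requests $(s_1,t_1),\dots,(s_k,t_k) \in V(D)^2$.
A \emph{solution} is a family of vertex-disjoint directed paths, and it \emph{serves} $(s_i,t_i)$ if one of its paths leads from $s_i$ to $t_i$.
We speak of a \emph{yes-instance} if some solution serves all $k$ requests.

\subparagraph{Fixed parameter tractability.}
An FPT-reduction maps an instance $I$ with parameter $k$, in time $f(k)\cdot|I|^{\Oh(1)}$, to an equivalent instance with parameter at most $f(k)$, for a computable function $f$.
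See~\cite{CFK15} for background.
We reduce from the exact problem.

\begin{theorem}[Slivkins~\cite{Slivkins10}]\label{thm:slivkins}
Recognizing yes-instances of \dagdp is W[1]-hard when parameterized by the number of requests.
\end{theorem}

Slivkins states this for arc-disjoint paths.
To obtain the vertex-disjoint form, give each request a private new first arc and a private new last arc, and pass to the line digraph, which is again acyclic.

\subparagraph{Notation for grids.}
Given $k, q \in \nn$, we set
\[ m = kq, \qquad d = m^2\binom{m}{k}, \qquad U = [m]^d, \qquad N = |U|. \]
For $j \in [d]$, a \emph{line of direction $j$} is a set of $m$ points of $U$ that agree in all coordinates except the $j$-th.
We need two properties of lines.
\begin{description}
  \item[(G1)] For each $j \in [d]$, the lines of direction $j$ partition $U$ into $N/m$ sets of size $m$.
  \item[(G2)] Let $y_0, \dots, y_d \in U$ be such that, for each $j \in [d]$, some line of direction $j$ contains both $y_{j-1}$ and $y_j$.
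  If $y_0 = y_d$, then $y_0 = y_1 = \dots = y_d$.
\end{description}
The first is clear.
For the second, coordinate $j$ can change only in the step from $y_{j-1}$ to $y_j$, so if it ends with its initial value then it never changes.

\section{The reduction}\label{sec:reduction}

A \emph{scheme} $\beta$ selects from every line $L$ a $k$-element subset $B_L \subseteq L$, called the \emph{block} of $L$.
It tells us which requests are to share a copy of the input.

\begin{definition}\label{def:instance}
Let $I$ be an instance of \dagdp with digraph $D$ and requests $(s_i,t_i)_{i\in[k]}$, and let $\beta$ be a scheme.
The instance $J(I,\beta)$ has \emph{layers} $0,\dots,d$, where layer $j$ consists of the vertices $(x,j)$ for $x \in U$.
For each $j \in [d]$ and each line $L$ of direction $j$, write $B_L = \{x_1,\dots,x_k\}$ in any order and add the following (see \Cref{fig:line}):
\begin{enumerate}
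  \item a new copy $D_L$ of $D$, with terminals denoted $s_i^L, t_i^L$;
  \item the arcs $(x_i,j-1) \to s_i^L$ and $t_i^L \to (x_i,j)$ for each $i \in [k]$;
  \item the arc $(x,j-1) \to (x,j)$ for each $x \in L \setminus B_L$.
\end{enumerate}
For each $x \in U$ there is one request, from $(x,0)$ to $(x,d)$, which we call \emph{request $x$}.
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth, dot/.style={circle,fill,inner sep=1.5pt}]
  \draw[fill=black!8] (2,1.05) rectangle (5,2.45);
  \node at (3.5,1.75) {$D_L$};
  \foreach \i/\h in {1/2.1,2/1.4,3/0.7,4/0}{
    \node[dot,label=left:{$(x_{\i},j-1)$}] (a\i) at (0,\h) {};
    \node[dot,label=right:{$(x_{\i},j)$}] (b\i) at (7,\h) {};
  }
  \foreach \i/\h in {1/2.1,2/1.4}{
    \node[dot,label=right:{$s_{\i}^L$}] (s\i) at (2.2,\h) {};
    \node[dot,label=left:{$t_{\i}^L$}] (t\i) at (4.8,\h) {};
    \draw[->] (a\i) -- (s\i);
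    \draw[->] (t\i) -- (b\i);
  }
  \foreach \i in {3,4}{ \draw[->] (a\i) -- (b\i); }
\end{tikzpicture}
\caption{The part of $J(I,\beta)$ created for a line $L = \{x_1,x_2,x_3,x_4\}$ of direction $j$ with block $B_L = \{x_1,x_2\}$. Here $k = q = 2$.}
\label{fig:line}
\end{figure}

The new digraph is acyclic, because each $D_L$ is acyclic and sits between two consecutive layers, and all other arcs point forward.

\begin{observation}\label{obs:yes}
If $I$ is a yes-instance, then so is $J(I,\beta)$.
\end{observation}
\begin{proof}
Let $P_1,\dots,P_k$ be disjoint paths serving the requests of $I$.
Route request $x$ through $(x,0),(x,1),\dots,(x,d)$.
In step $j$ take the direct arc if there is one.
Otherwise $x$ is the $i$-th point of the block of a line $L$ of direction $j$, and we follow the copy of $P_i$ in $D_L$.
Different requests use different vertices in each layer and different paths $P_i$ in each copy of $D$.
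\end{proof}

\begin{lemma}\label{lem:no}
If a solution to $J(I,\beta)$ serves all the requests in some block $B_L$, then $I$ is a yes-instance.
\end{lemma}
\begin{proof}
Let $j$ be the direction of $L$, let $B_L = \{x_1,\dots,x_k\}$, and let $Q_i$ be the path serving request $x_i$.
This path meets each layer exactly once, say in $(y_0,0),\dots,(y_d,d)$.
Between layers $h-1$ and $h$ it takes a direct arc or crosses the copy of $D$ belonging to a line of direction $h$.
In both cases $y_{h-1}$ and $y_h$ lie on a common line of direction $h$.
As $y_0 = y_d = x_i$, property~(G2) shows that all these points equal $x_i$.

Thus $Q_i$ visits $(x_i,j-1)$ and $(x_i,j)$.
The only arc leaving the former goes to $s_i^L$, and the only arc entering the latter comes from $t_i^L$.
Since a path cannot leave $D_L$ and come back, $Q_i$ contains a path from $s_i^L$ to $t_i^L$ inside $D_L$.
These $k$ subpaths are disjoint, so they serve all the requests of $I$.
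\end{proof}

It remains to choose the scheme well.
The next lemma is proved in \Cref{sec:scheme}.

\begin{restatable}{lemma}{lemScheme}\label{lem:scheme}
There is a scheme such that every set $A \subseteq U$ with $|A| \ge N/q$ contains a block.
\end{restatable}

\thmMain*
\begin{proof}
We reduce from the problem in \Cref{thm:slivkins}.
Given an instance $I$ with $k$ requests, we find a scheme $\beta$ as in \Cref{lem:scheme} by testing all schemes against all subsets of $U$, and we output $J(I,\beta)$.
The time of the search, the number of copies of $D$, and the new parameter $N$ are bounded by a computable function of $k$ and $q$, so this is an FPT-reduction.

If $I$ is a yes-instance, then all $N$ requests can be served by \Cref{obs:yes}.
Conversely, if a solution serves at least $N/q$ requests, then these include a block, and $I$ is a yes-instance by \Cref{lem:no}.
\end{proof}

\section{Constructing the scheme}\label{sec:scheme}

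A random scheme works, because a large set has $k$ points on many lines and each such line gives an independent chance to place a block inside the set.

\lemScheme*
\begin{proof}
Choose each block $B_L$ uniformly among the $\binom mk$ subsets of $L$ of size $k$, independently for all lines.
Fix a set $A \subseteq U$ with $|A| \ge N/q = kN/m$, and call a line \emph{heavy} if it contains at least $k$ points of $A$.
If a given direction has $h$ heavy lines, then by (G1)
\[ k\cdot\frac Nm \;\le\; |A| \;\le\; hm + (k-1)\cdot\frac Nm, \]
so $h \ge N/m^2$.
Over all directions there are at least $dN/m^2 = \binom mk N$ heavy lines.
Each of them has its block inside $A$ with probability at least $1/\binom mk$.
By independence, $A$ contains no block with probability at most
\[ \left(1 - 1\Big/\binom mk\right)^{\binom mk N} \le\; e^{-N}. \]
There are at most $2^N$ sets $A$, and $2^N e^{-N} < 1$.
Hence with positive probability each of them contains a block.
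\end{proof}

This completes the proof of \Cref{thm:main}.

\section{A larger gap}\label{sec:larger}

\Cref{sec:reduction,sec:scheme} use nothing about $U$ and its lines beyond (G1) and (G2).
We now obtain these two properties on a set whose size is polynomial in $q$ for fixed $k$.
The tool is convexity, used as in Behrend's construction~\cite{Behrend46} and in Hesse's layered digraphs with unique paths~\cite{Hesse03}; labelings in this spirit also appear in lower bounds for directed routing~\cite{CGKT07}.

\thmLarger*
\begin{proof}
For $k,q \in \nn$, keep $m = kq$ and $d = m^2\binom mk$, and set
\[ p = dm^2, \qquad U = [m] \times \zz_p^2, \qquad v(a) = (a,a^2) \in \zz_p^2 \quad\text{for } a \in [m]. \]
For $j \in [d]$, the lines of direction $j$ are now the sets $\{(a,z) \in U : z + j\,v(a) = w\}$ for $w \in \zz_p^2$.
Each has exactly one point for every $a \in [m]$, so (G1) holds.

To check (G2), write $y_j = (a_j,z_j)$ and $a = a_0 = a_d$.
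For each $j \in [d]$ we have $z_j - z_{j-1} = j\,(v(a_{j-1}) - v(a_j))$.
Summing over $j$ and using $z_0 = z_d$ gives
\[ 0 \;=\; \sum_{j=0}^{d-1} v(a_j) - d\,v(a_d) \;=\; \sum_{j=0}^{d-1}\bigl(a_j - a,\; a_j^2 - a^2\bigr) \qquad\text{in } \zz_p^2. \]
Therefore $p$ divides the integer
\[ \sum_{j=0}^{d-1}(a_j^2 - a^2) - 2a\sum_{j=0}^{d-1}(a_j - a) \;=\; \sum_{j=0}^{d-1}(a_j - a)^2. \]
This integer is nonnegative and less than $dm^2 = p$, so it is zero.
Hence all $a_j$ equal $a$, and then $z_j = z_{j-1}$ for all $j$.
This proves (G2).

The reduction of \Cref{sec:reduction} thus gives the gap $q$ with $N = mp^2 = m^9\binom mk^2 \le m^{2k+9}$ requests.
For $q \ge k$ we get $q \le N \le q^{4k+18}$.
Since $\alpha(N) = N^{o(1)}$, for fixed $k$ and all large enough $q$ we have $\alpha(N) \le N^{1/(4k+18)} \le q$.
Given an instance with $k$ requests, we try $q = 1,2,\dots$ until $\alpha(N) \le q$, and run the reduction with this value, which is a computable function of $k$.
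A yes-instance is mapped to a yes-instance.
Any other instance is mapped to one in which every solution serves fewer than $N/q \le N/\alpha(N)$ requests.
\end{proof}

\section{Conclusion}

Gap amplification for \dagdp needs only a system of lines in which no path can return to its starting point after a detour, together with one random block per line.
The grid gives a short proof of W{\l}odarczyk's theorem, and a smaller system gives the factor $k^{o(1)}$.
In \Cref{sec:larger} the gap is a power of the new parameter, but its exponent tends to zero as the original parameter grows.
Is there a fixed $\varepsilon > 0$ for which $k^{\varepsilon}$-approximating \textsc{Max Disjoint Paths} on acyclic digraphs is W[1]-hard?

\begin{thebibliography}{99}

\bibitem{ACGKTZ10}
M.~Andrews, J.~Chuzhoy, V.~Guruswami, S.~Khanna, K.~Talwar, and L.~Zhang.
Inapproximability of edge-disjoint paths and low congestion routing on undirected graphs.
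\emph{Combinatorica}, 30(5):485--520, 2010.

\bibitem{Behrend46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA}, 32(12):331--332, 1946.

\bibitem{BFG25}
M.~Bentert, F.~V. Fomin, and P.~A. Golovach.
Tight approximation and kernelization bounds for vertex-disjoint shortest paths.
In \emph{STACS 2025}. arXiv:2402.15348.

\bibitem{CLN14}
P.~Chalermsook, B.~Laekhanukit, and D.~Nanongkai.
Pre-reduction graph products: Hardnesses of properly learning DFAs and approximating EDP on DAGs.
In \emph{FOCS 2014}, pages 444--453.

\bibitem{CKS06}
C.~Chekuri, S.~Khanna, and F.~B. Shepherd.
An $O(\sqrt n)$ approximation and integrality gap for disjoint paths and unsplittable flow.
\emph{Theory of Computing}, 2(1):137--146, 2006.

\bibitem{CGKT07}
J.~Chuzhoy, V.~Guruswami, S.~Khanna, and K.~Talwar.
Hardness of routing with congestion in directed graphs.
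In \emph{STOC 2007}. doi:10.1145/1250790.1250816.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DR11}
A.~Dudek and V.~R\"odl.
On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers.
\emph{Combinatorica}, 31(1):39--53, 2011.

\bibitem{FHW80}
S.~Fortune, J.~E. Hopcroft, and J.~Wyllie.
The directed subgraph homeomorphism problem.
\emph{Theor. Comput. Sci.}, 10:111--121, 1980.

\bibitem{Hesse03}
W.~Hesse.
Directed graphs requiring large numbers of shortcuts.
In \emph{SODA 2003}, pages 665--669.

\bibitem{KK22}
Karthik C.~S. and S.~Khot.
Almost polynomial factor inapproximability for parameterized $k$-Clique.
In \emph{CCC 2022}, LIPIcs 234, pages 6:1--6:21.

\bibitem{Leighton92}
F.~T. Leighton.
\emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}.
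Morgan Kaufmann, 1992.

\bibitem{Lin21}
B.~Lin.
Constant approximating $k$-Clique is W[1]-hard.
In \emph{STOC 2021}, pages 1749--1756.

\bibitem{RS95}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
\emph{J. Comb. Theory, Ser. B}, 63(1):65--110, 1995.

\bibitem{Slivkins10}
A.~Slivkins.
Parameterized tractability of edge-disjoint paths on directed acyclic graphs.
\emph{SIAM J. Discret. Math.}, 24(1):146--157, 2010.

\bibitem{Clique26}
Subspace recovery and polynomial inapproximability of parameterized $k$-Clique.
Preprint, arXiv:2612.22155, 2026.

\bibitem{Wlo20}
M.~W{\l}odarczyk.
Parameterized inapproximability for Steiner Orientation by gap amplification.
In \emph{ICALP 2020}, LIPIcs 168, pages 104:1--104:19.

\bibitem{Wlo24}
M.~W{\l}odarczyk.
Constant approximating disjoint paths on acyclic digraphs is W[1]-hard.
In \emph{ISAAC 2024}, LIPIcs 322. arXiv:2409.03596.

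\end{thebibliography}
\end{document}
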